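\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}\newcommand{\Gs}{\mathcal G^{\rm sc}}\newcommand{\Ga}{\mathcal G^{\rm ad}}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}\newcommand{\CD}{\mathcal D}\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}\newcommand{\CT}{\mathcal T}\newcommand{\CU}{\mathcal U}
\newcommand{\g}{\mathfrak g}\newcommand{\gs}{\mathfrak g^{\rm sc}}\newcommand{\gb}{\bar{\mathfrak g}}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}\newcommand{\s}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\SL}{{\rm SL}}\newcommand{\PGL}{{\rm PGL}}\newcommand{\SO}{{\rm SO}}
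\newcommand{\ad}{\operatorname{ad}}\newcommand{\Lie}{\operatorname{Lie}}\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\varepsilon}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\ns}{\textbf{(n-s)}}\newcommand{\van}{\textbf{(van)}}

\begin{document}
\title{Deformation rings and residually full subgroups\\ of simple groups in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be an absolutely almost simple group over the Witt ring of a finite field $\F$, and let $R$ be a complete local ring with residue field $\F$. Under restrictions on $\F$ and its characteristic, B\"ockle and Arias-de-Reyna proved that (1) residually full closed subgroups of $\G(R)$ come from subrings, (2) surjections between groups $\G(R)$ come from ring maps, and (3) $R$ is the universal deformation ring of $\G(R)\to\G(\F)$. For each statement we find the exact set of pairs $(\G,\F)$ for which it is true.

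Outside an optimal list of twelve Lie types over fields with at most five elements, we classify the residually full closed subgroups of the adjoint group, and the deformations, in every characteristic. For groups with \'etale center we also describe the deformation ring in all but one of the twelve cases.
\end{abstract}

\section{Introduction}

Let $\F$ be a finite field with $q$ elements and characteristic $p$, and let $W$ be its ring of Witt vectors. Let $\CC$ be the category of local $W$-algebras with residue field $\F$ that are filtered inverse limits of finite ones. Dorobisz \cite{Dor} and Eardley--Manoharmayum \cite{EM} realized every noetherian $R\in\CC$ as the universal deformation ring of the standard residual representation of $\SL_n(R)$. Manoharmayum \cite{Man} studied the closed subgroups of ${\rm GL}_n(R)$ with large residual image. B\"ockle and Arias-de-Reyna \cite{BA} passed to an arbitrary connected absolutely almost simple group scheme $\G$ over $W$. They consider the following assertions, each understood for all $R,R'\in\CC$.
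\begin{itemize}
\item[(a)] Every closed subgroup of $\G(R)$ that surjects onto $\G(\F)$ is conjugate to $\G(A)$ for a closed $W$-subalgebra $A\subset R$.
\item[(b)] Every surjection $\G(R)\to\G(R')$ inducing the identity of $\G(\F)$ is conjugate to $\G(\varphi)$ for a surjection $\varphi\colon R\to R'$ in $\CC$.
\item[(c)] The identity of $\G(R)$ is a universal $\G$-valued deformation of $\G(R)\to\G(\F)$.
\end{itemize}
Their main theorem \cite[Thm.~1.1]{BA} gives (a)--(c) if $p\ge5$, if $p\nmid n+1$ in type $A_n$, and if $q\ne5$ in types $A_1$ and $C_n$. Their Corollaries 5.4 and 6.3 reach many further cases. Among those left out are type $C_n$ over $\F_3,\F_5,\F_9$, the twisted groups over $\F_2$ and $\F_3$, type $F_4$ for $p=2$, and type $G_2$ for $p=3$.

We settle all cases. Write $X(q)$ for the Lie type $X$ over $\F_q$; for instance ${\rm SU}_4$ over $\F_2$ has type ${}^2A_3(2)$. Call $(\G,\F)$ \emph{exceptional} if its type is one of
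\begin{gather*}
A_1(2),\quad A_1(3),\quad A_1(4),\quad A_1(5),\quad A_2(2),\quad {}^2A_2(2),\\
A_3(2),\quad {}^2A_3(2),\quad B_2(2),\quad B_3(2),\quad D_4(2),\quad G_2(2).
\end{gather*}
Call $p$ \emph{special} if $p=2$ and the type is $A_1$, $B_n$, $C_n$ or $F_4$, or if $p=3$ and the type is $G_2$. Let $\Gs\to\G\to\Ga$ be the central isogenies, and let $|Z(\G)|$ be the order of the center as a group scheme.

\begin{Thm}\label{thm:main}
\begin{enumerate}
\item Each of {\rm(b)} and {\rm(c)} holds if and only if $p\nmid|Z(\G)|$ and, in addition, either $(\G,\F)$ is not exceptional or $(\G,\F)=(\PGL_2,\F_5)$.
\item Assertion {\rm(a)} holds if and only if the condition in part 1 is satisfied, $p$ is not special, and $p\nmid|Z(\Gs)|$.
\end{enumerate}
\end{Thm}

In the infinite families where (a) or (c) is false, the next theorem says what is true instead. Let $K(R)$ be the kernel of $\Ga(R)\to\Ga(\F)$, and let $E(R)$ be the image of $\Gs(R)$ in $\Ga(R)$.

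\begin{Thm}\label{thm:structure}
Suppose that $(\G,\F)$ is not exceptional, and let $R,R'\in\CC$.
\begin{enumerate}
\item Every homomorphism $\G(R)\to\G(R')$ inducing the identity of $\G(\F)$ is uniquely of the form $\chi\cdot({\rm Int}(g)\circ\G(\varphi))$, with $\varphi\colon R\to R'$ in $\CC$, $g\in K(R')$, and $\chi\colon\G(R)\to Z(\G)(R')$ a homomorphism with trivial reduction.
\item Let $H\subset\Ga(R)$ be a closed subgroup whose reduction contains $E(\F)$. After conjugation by an element of $K(R)$ the following holds.
\begin{itemize}
\item If $p$ is not special, then $E(A)\subset H\subset\Ga(A)$ for a closed $W$-subalgebra $A\subset R$, which is determined by $H$.
\item If $p$ is special, then $E_\Lambda\subset H\subset E_\Lambda T_\Lambda$ for an admissible pair $\Lambda$ of additive subgroups of $R$ (Definition~\ref{def:adm}). Every admissible pair occurs.
\end{itemize}
\end{enumerate}
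\end{Thm}

The failure of (c) in the exceptional cases comes entirely from the finite group.

\begin{Thm}\label{thm:fibre}
Suppose that $p\nmid|Z(\G)|$ and that the type is not $A_1(2)$. Let $R_0$ be the universal deformation ring of the identity map of $\G(\F)$. Then for every $R\in\CC$ the universal deformation ring of $\G(R)\to\G(\F)$ is $R\times_\F R_0$.
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item The list in Theorem~\ref{thm:structure} is optimal: for each exceptional type, part 2 fails, and part 1 fails for some group of that type. We do not classify the subgroups in these twelve cases.
\item The main input is the vanishing of certain groups $H^1$. Many instances for the finite groups are known from \cite{CPS,JP,Vol}; see \cite[\S3.5]{BA} for a survey and the excluded cases. Our proof treats split and twisted groups over all finite fields together. Like V\"olklein's work \cite{Vol}, it is based on long root subgroups.
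\item Sections of $\G(W/p^2)\to\G(\F)$ were studied by Vasiu \cite{Vas}, whose method of passing to subgroups of maximal rank we use. The adjoint groups of types $A_3(2)$, $B_2(2)$, $B_3(2)$, $D_4(2)$ have sections (Proposition~\ref{prop:split}), but are missing from the lists in \cite[Thm.~4.5]{Vas} and \cite[\S3.6]{BA}. We therefore prove the non-splitting statements that we need.
\item Admissible pairs go back to Abe \cite{Abe}. Overgroups of an elementary group over a subring were described by such pairs in types $C_n$ and $B_n$, in characteristic $2$, by Bak--Stepanov \cite{BS} and Nuzhin--Stepanov \cite{NS}. Here only the residual image is prescribed.
\end{enumerate}
\end{Rem}

In Section~\ref{sec:frame} we formulate two cohomological conditions and deduce Theorem~\ref{thm:main} from the later results. Section~\ref{sec:cond} verifies the conditions. After the preparations in Section~\ref{sec:prep}, Section~\ref{sec:def} proves Theorems~\ref{thm:structure}(1) and~\ref{thm:fibre}, and Section~\ref{sec:sub} proves Theorem~\ref{thm:structure}(2).

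\subsection*{Notation and conventions}
\begin{itemize}
\item Homomorphisms and cocycles are continuous. We write $k$ for an algebraic closure of $\F$, and $\m=\m_R$ for the maximal ideal of $R$.
\item Rank means absolute rank. If there is one root length, all roots are long. The \emph{symplectic} types are $A_1$, $B_2$ and $C_n$; their long roots are written $\pm2\eps_i$.
\item We put $\Gamma=\Gs(\F)$, $\Delta=\Gs(W)$ and $\Delta_1=\ker(\Delta\to\Gamma)$. A \emph{submodule} is an $\F_p[\Gamma]$-submodule. By Tits's theorem, $\Gamma$ is perfect unless the type is $A_1(2)$, $A_1(3)$, ${}^2A_2(2)$, $B_2(2)$ or $G_2(2)$.
\item The letter $\g$ always denotes the Lie algebra of the \emph{adjoint} group $\Ga_\F$. That of $\Gs_\F$ is $\gs$, and $\gb\subset\g$ is its image.
\end{itemize}

\section{The framework}\label{sec:frame}

The group $\Ga$ is quasi-split. Fix a Borel subgroup $\CT\CU$ over $W$, with root system $\Phi$ and $\ft=\Lie\CT_\F$. We identify $\CU$ with its counterpart in $\Gs$. Fix a Chevalley basis $e_\beta,h_\beta$ over $k$, with root homomorphisms $x_\beta$. These are taken over $W$ if $\G$ is split, and always for the highest root $\alpha$ and for $-\alpha$. Put $e=e_\alpha$, $h=h_\alpha$ and $x=x_\alpha$.

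For $w\in\g_k$ let $w_\beta$ be the coefficient of $e_\beta$, and let $\beta(w)$ be the value of $\beta$ on the component of $w$ in $\ft_k$. For long $\beta$ one has
\begin{equation}\label{eq:act}
x_\beta(t)w=w+t[e_\beta,w]-t^2w_{-\beta}e_\beta .
\end{equation}
The coroot $\alpha^\vee$ defines a grading $\g=\bigoplus_{i=-2}^2\g(i)$ with $\g(\pm2)=\F e_{\pm\alpha}$, and a parabolic subgroup $\CL\mathcal Q$ of $\Gs$. The root $\alpha$ extends to a character of the Levi factor $\CL$. Let $L_0$ be its kernel on $\CL(W)$, and put $Q=\mathcal Q(W)$ and $C=L_0Q$. Then $C$ fixes $e$ and commutes with all $x(t)$. Its reduction contains $\CU(\F)$ and $\CL^{\rm der}(\F)$.

We use the following strengthened forms of two conditions in \cite{BA}. In both, $N$ runs over all submodules of $\g$.
\begin{itemize}
\item[\ns] Every $1$-cocycle $\Delta\to\g/N$ vanishes on $\Delta_1$.
\item[\van] $H^1(\Gamma,\g/N)=0$.
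\end{itemize}

\begin{Thm}\label{thm:coh}
If $(\G,\F)$ is not exceptional, then \ns\ and \van\ hold, so that $H^1(\Delta,\g/N)=0$ for every submodule $N$. For each exceptional type other than $A_1(5)$, the map $\Ga(W/p^2)\to\Ga(\F)$ has a homomorphic section.
\end{Thm}

For the remaining type one knows
\begin{equation}\label{eq:five}
H^1(\SL_2(\F_5),\g)\ne0,\qquad H^1(\PGL_2(\F_5),\g)=0;
\end{equation}
see \cite[Table~4.5]{CPS} and \cite[Lem.~1.2]{Fl}, as recalled in \cite[\S3.5]{BA}.

\begin{Def}\label{def:adm}
Let $p$ be special, so that $\G$ is split. A pair $\Lambda=(\Lambda_l,\Lambda_s)$ of closed additive subgroups of $R$, both containing the image of $W$, is \emph{admissible} if
\begin{itemize}
\item $ab\in\Lambda_s$ and $ab^p\in\Lambda_l$ for all $a\in\Lambda_l$ and $b\in\Lambda_s$;
\item $\Lambda_l$ is a ring in types $B_n$ ($n\ge3$), $F_4$, $G_2$, and $\Lambda_s$ is a ring in types $C_n$ ($n\ge3$), $F_4$, $G_2$.
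\end{itemize}
In type $A_1$ there is only $\Lambda_l$, and the condition is that $ab^2\in\Lambda_l$ for $a,b\in\Lambda_l$. Let $\Lambda_\beta$ be $\Lambda_l$ or $\Lambda_s$ according as $\beta$ is long or short. Let $E_\Lambda\subset\Ga(R)$ be the closed subgroup generated by the $x_\beta(\Lambda_\beta)$, and put
\[T_\Lambda=\{\tau\in\CT(R)\cap K(R)\mid \beta(\tau)\Lambda_\beta=\Lambda_\beta\text{ for all }\beta\in\Phi\}.\]
\end{Def}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} Assume the condition in part 1. Then $\G\to\Ga$ is \'etale. So $K(R')$ is also the kernel of $\G(R')\to\G(\F)$, and $\chi=1$ in Theorem~\ref{thm:structure}(1). That theorem gives (b) and (c); for $(\PGL_2,\F_5)$ see Remark~\ref{rem:five}. Under the condition in part 2 the map $\Gs\to\Ga$ is \'etale as well. Then $E(A)\supset K(A)$, and $\G(A)$ is the full preimage of $\Ga(A)$ in $\G(R)$. By Theorem~\ref{thm:structure}(2) we may assume $H\subset\G(A)$, and that the image of $H$ in $\Ga(A)$ contains $K(A)$. Since $K(A)$ is pro-$p$ and $p\nmid|Z(\G)|$, we get $K(A)\subset H$. Hence $H=\G(A)$.

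\emph{Necessity.} Write $\G(\F[\eps])=\Lie\G_\F\rtimes\G(\F)$. All of (a)--(c) fail in each of the following situations.

(i) \emph{$H^1(\G(\F),\Lie\G_\F)\neq0$.} A non-trivial cocycle $Y$ gives a non-trivial deformation of $\G(\F)$ and a complement not conjugate to $\G(\F)$. It also gives the automorphism $(v,g)\mapsto(v+Y(g),g)$, which violates (b).

(ii) \emph{$\G(W/p^2)\to\G(\F)$ has a section.} The section violates (c) and its image violates (a). The resulting isomorphism $\G(W/p^2)\cong\G(\F[\eps])$ violates (b).

Suppose $p$ divides $|Z(\G)|$. Choose $v\in\g$ outside the image of $\Lie\G_\F$. Conjugation by $v\in K(\F[\eps])$ defines a cocycle $\G(\F)\to\Lie\G_\F$ lifting the coboundary of $v$. It is non-trivial because $\g^\Gamma=0$ (Lemma~\ref{lem:lie}). That lemma excludes $\SL_2$ over $\F_2$; there $\F_2$ is a direct summand of $\mathfrak{sl}_2$, and $H^1(S_3,\F_2)\ne0$. So we are in (i). By \eqref{eq:five} the same is true for $\SL_2$ over $\F_5$.

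For the other exceptional types with $p\nmid|Z(\G)|$ we are in (ii). Indeed, splitting is detected on the Sylow subgroup $\CU(\F)$, so Theorem~\ref{thm:coh} applies to $\G$ as well as to $\Ga$.

Finally let $p\nmid|Z(\G)|$, and suppose that $p$ is special or divides $|Z(\Gs)|$. Then $\g$ has a non-zero proper $\G$-submodule $N$, namely $\gb$ or the module $\n$ defined below. The subgroup $N\rtimes\G(\F)$ violates (a).
\end{proof}

The examples in (i) and (ii) also prove that the list in Theorem~\ref{thm:structure} is optimal.

\section{Verification of the conditions}\label{sec:cond}

\subsection{The adjoint module}

If $p$ is special and the rank is at least $2$, let $\s\subset\g$ be spanned by the $e_\gamma$ and $h_\gamma$ with $\gamma$ short. Let $\n$ be spanned by these $e_\gamma$ and the common kernel in $\ft$ of the long roots. In all other cases put $\s=\n=0$. We recall some standard facts.

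By \cite{Hiss,Hog} and \cite[Prop.~1.11]{Pink}, the spaces $\s\subset\n$ and $\gb$ are $\G$-stable. The group $\G$ acts trivially on $\n/\s$, on $\g/\gb$ and on $\ker(\gs\to\gb)$. The modules $\s$ (if non-zero) and $(\gb+\n)/\n$ are absolutely simple, with highest weights the highest short root and $\alpha$.

By the theorems of Curtis and Steinberg \cite{St}, the simple modules $L(\lambda)$ with $q$-restricted $\lambda$ remain simple and pairwise non-isomorphic over $\Gamma$. Their $\CU(\F)$-invariants are the highest weight lines. The two modules above have non-zero $p$-restricted highest weight, up to a Frobenius twist. Comparing Galois conjugates, we see that they are simple over $\F_p[\Gamma]$ with endomorphism ring $\F$.

If $p$ is not special, all $h_\beta$ are non-zero in $\g_k$. Hence the centralizer of $\gb_k$ in $\g_k$, which is a sum of weight spaces, is zero. In this case the normalized Killing form is a perfect invariant pairing $\kappa\colon\gs\times\g\to\F$, with $\kappa(e_\beta,w)=w_{-\beta}$ for long $\beta$. It induces a non-degenerate symmetric form on $\gb$.

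\begin{Lem}\label{lem:roots}
Let $p$ be special and the rank at least $2$. Let $w\in M=\g/N$, where $N=0$ or $\s\subset N\subset\n$. Write $M_\mu$ for the weight spaces of $M$.
\begin{enumerate}
\item If $(x_\gamma(1)-1)w\in M_\gamma$ for all roots $\gamma$, then $w\in M_0$.
\item Let $\gamma$ be short, and let $w$ be fixed by $x_\beta(1)$ for all long $\beta$ with $\la\gamma,\beta^\vee\ra\ge0$. Then $w_\mu=0$ for all roots $\mu\ne\gamma$ of $M$, except possibly for long $\mu$ in the symplectic types.
\end{enumerate}
\end{Lem}
\begin{proof}
If $\beta$ is long and $\la\mu,\beta^\vee\ra=-1$, the $(\mu+\beta)$-coefficient of $(x_\beta(1)-1)w$ is $\pm w_\mu$. Such a $\beta$ exists unless $\mu$ is a long root of symplectic type. In that case choose $\gamma$ short with $\la\mu,\gamma^\vee\ra=-2$. As $p=2$, the $(\mu+2\gamma)$-coefficient of $(x_\gamma(1)-1)w$ is $w_\mu$. This proves part 1.

For part 2 we need a long $\beta$ with $\la\mu,\beta^\vee\ra=-1$ and $\la\gamma,\beta^\vee\ra\ge0$. If $\mu$ is long, write $-\mu=\beta_1+\beta_2$ with both $\beta_i$ long. Then $\la\gamma,\beta_1^\vee\ra+\la\gamma,\beta_2^\vee\ra\ge-1$, so one $\beta_i$ works. If $\mu$ is short, then $\mu$ and $\gamma$ take only the values $0,\pm1$ on long coroots, and take the value $-1$ equally often. If no suitable $\beta$ existed, they would agree on all long coroots, and so be equal.
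\end{proof}

\begin{Lem}\label{lem:lie}
Suppose that the type is not $A_1(2)$.
\begin{enumerate}
\item $\g^\Gamma=0$ and $(\g/\n)^\Gamma=0$.
\item $\n^C=0$, and both $\g^C$ and $(\g/\n)^C$ are equal to $\F e$.
\item The module $\gs$ is generated by $\F e$ and has no non-zero trivial quotient. Hence, for $R\in\CC$, the kernel of $\Gs(R)\to\Gamma$ is topologically generated by the $\Delta$-conjugates of $x(\m_R)$.
\item Every submodule $N\subset\g$ satisfies $N=0$, or $\s\subset N\subset\n$, or $N\supset\gb$.
\item $\End_{\F_p[\Gamma]}(\g)=\F$.
\end{enumerate}
\end{Lem}
\begin{proof}
1. Let $p$ be non-special. If $x(1)$ fixes $w$, then \eqref{eq:act} in degree $0$ gives $w_{-\alpha}=0$, and then
\begin{equation}\label{eq:fix}
[e,w]=0 .
\end{equation}
So an invariant vector centralizes the span $\gb$ of $\Gamma e$, and is zero. If $p$ is special, an invariant vector has weight $0$ by Lemma~\ref{lem:roots}(1), or by the action of $\alpha^\vee(\F^\times)$ in type $A_1$. It is then killed by every root of the module, so it is zero.

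2. Let $M$ be $\n$ or $\g/\n$. If non-zero, it has a simple submodule $M'$ with trivial quotient. For $w\in M^{\CU(\F)}$ the sum of the $gw$ over $\Gamma/\CU(\F)$ is zero by part 1. The index is prime to $p$, so $w\in M'$. Thus $M^{\CU(\F)}$ is the highest weight line. The highest short root is a fundamental weight not proportional to $\alpha$, so its root vector is not fixed by $\CL^{\rm der}(\F)$. Part 2 follows.

3. If $p$ is not special, $\gs$ is dual to $\g$, so it has no trivial quotient by part 1. Its only non-trivial composition factor is $\gb$, so $\F e$ generates it.

Let $p$ be special. For $\beta$ long and $\gamma$ short with $\la\beta,\gamma^\vee\ra=-p$ one has
\[(x_\gamma(1)-1)e_\beta=\textstyle\sum_{i=1}^p\pm e_{\beta+i\gamma}.\]
Removing the long term and applying $x_{-\beta}(1)-1$ leaves $\pm e_\gamma$. So the submodule generated by $\F e$ contains all root spaces. It then contains the spaces $\F h_\beta$, since $(x_\beta(1)-1)e_{-\beta}=h_\beta-e_\beta$. The submodule $[\Gamma,\gs]$ contains the short root spaces by \eqref{eq:act}, and hence the long ones by the displayed formula. In type $A_1$ it contains $\F e$ by the action of $\alpha^\vee(\F^\times)$. So it is all of $\gs$.

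For the last assertion, filter the kernel over a finite quotient of $R$ with graded pieces $\gs$.

4. A non-zero submodule of $\n$ or of $\g/\n$ contains a non-zero $\CU(\F)$-invariant vector, and hence contains $M'$. This settles the case $N\subset\n$. Otherwise $N+\n\supset\gb$. If $N\cap\n\ne0$, then $N\supset\s\supset[\Gamma,\n]$, so $N\supset[\Gamma,\gb]=\gb$. If $N\cap\n=0$, the elements of $N$ above $\F e$ are $C$-invariant, so $N\supset\F e$ and $N\supset\gb$.

5. An endomorphism preserves $\g^C=\F e$ and commutes with $\alpha^\vee(\F^\times)$. The squares generate $\F$ additively, so it is a scalar on $\F e$. After subtracting this scalar it kills $\gb$, so its image lies in $\g^\Gamma=0$.
\end{proof}

\subsection{Cocycles on the highest root group}

For a cocycle $Y$ and commuting elements $g,g'$ one has
\begin{equation}\label{eq:comm}
(g-1)Y(g')=(g'-1)Y(g).
\end{equation}
An element $u\in Q$ acts on $\g$ as $1+\ad\bar u$ plus terms raising the degree by at least $2$, where $\bar u\in\g(1)$. The map $u\mapsto\bar u$ is a surjective homomorphism, and its kernel is generated by $x(W)$ and $p$-th powers. Define a form on $\g(1)$ by $[\bar u,\bar v]=\la\bar u,\bar v\ra e$. Then $uv=x(s)vu$, where $s$ reduces to $\la\bar u,\bar v\ra$. If $p$ is not special and the rank is at least $2$, the form is non-degenerate, and every $x(t)$, $t\in W$, is a commutator in $Q$.

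\begin{Lem}\label{lem:heis}
Let $p$ be non-special and the rank at least $2$. Exclude the types $A_2(2)$, $A_2(4)$, ${}^2A_2(2)$, $G_2(2)$. For every cocycle $Y\colon\Delta\to\g$ there is $y\in\g(0)$ such that, for $t\in W$ and $u\in Q$,
\[Y(x(t))\in ty+\g(1)+\g(2),\qquad Y(u)\in(\ad e)^{-1}[\bar u,y]+\g(0)+\g(1)+\g(2).\]
Here $\ad e$ is the bijection $\g(-1)\to\g(1)$. Moreover:
\begin{enumerate}
\item If $p$ is odd or $\alpha(y)=0$, then $y\in\F h$.
\item If $q=2$, $\Phi$ is simply laced of rank at least $4$, and the type is not $D_4(2)$, then $\alpha(y)=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
First, $\g(1)$ has no non-zero $L_0$-coinvariants. For odd $p$, the element $\alpha^\vee(-1)$ acts as $-1$. For $p=2$ and rank at least $3$, $\g(1)_k$ is a sum of non-trivial minuscule modules for $\CL^{\rm der}$. For $G_2$ with $p=2$ it is the module $L(3)$ of $\SL_2$, and $q\ge4$. These modules remain simple over $\CL^{\rm der}(\F)$. In types $A_2$ and ${}^2A_2$, the group $L_0$ contains a cyclic group of order $q-1$, respectively $q+1$, acting through the cube of a faithful character and its inverse. For $p=2$ this order does not divide $3$.

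The map $c\mapsto Y(c)_{-\alpha}$ is a homomorphism $C\to\F$, so it vanishes on $Q$. Hence the degree $-1$ component $\phi(u)$ of $Y(u)$ is additive in $u$, and vanishes on $x(W)$. Let $y(t)$ be the degree $0$ component of $Y(x(t))$, and put $y=y(1)$. Apply \eqref{eq:comm} to $u$ and $x(1)$ in degree $1$, and apply $Y$ to $uv=x(s)vu$ in degree $0$. This gives
\[[e,\phi(u)]=[\bar u,y],\qquad y(s)=[\bar u,\phi(v)]-[\bar v,\phi(u)].\]
So $\phi$ is $\F$-linear in $\bar u$, and $y(t)=ty$. Applying \eqref{eq:comm} to $x(1)$ and $l\in L_0$ in degree $0$ gives $(l-1)y\in\F h$.

For $z\in\g(0)_k$ put $\phi_z(u)=(\ad e)^{-1}[u,z]$. Let $S$ be the space of those $z$ for which
\[\la u,v\ra z=[u,\phi_z(v)]-[v,\phi_z(u)]\qquad\text{for all }u,v\in\g(1)_k .\]
It is stable under the algebraic group $\CL_k$ and contains $y$. So it contains every weight component of $y$. It also contains $h$, with $\phi_h(u)=[u,e_{-\alpha}]$. For $z\in S\cap\ft_k$ and roots $\beta,\gamma$ of degree $1$ we have $\phi_z(e_\beta)=\beta(z)\phi_h(e_\beta)$. Subtracting $\beta(z)$ times the identity for $h$ from the identity for $z$ gives
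\begin{equation}\label{eq:key}
\la e_\beta,e_\gamma\ra\,(z-\beta(z)h)=(\gamma(z)-\beta(z))\,[e_\beta,[e_\gamma,e_{-\alpha}]].
\end{equation}

We need one more relation. Suppose $\{\pm\delta\}$ is a component of the root system of $\CL$, and its Frobenius orbit consists of $d$ components. Project $\g(0)_k$ onto the corresponding $\mathfrak{pgl}_2$. This kills $h$, so the image of $y$ is fixed by $\SL_2(\F_{q^d})$. By \eqref{eq:act},
\begin{equation}\label{eq:delta}
s\,\delta(y)+s^2y_{-\delta}=0
\end{equation}
for the $q^d$ rational parameters $s$ of the root group of $\delta$.

1. Take $\beta+\gamma=\alpha$ in \eqref{eq:key}. The double bracket is $\pm h_\beta$, and applying $\beta$ gives $2(\gamma(z)-\beta(z))=0$. So if $p$ is odd or $\alpha(z)=0$, then $\gamma(z)=\beta(z)$, and hence $z\in kh$. This applies to the toral component of $y$.

Suppose $y_{-\delta}\ne0$ for a root $\delta$ of $\CL$. Then $e_{-\delta}\in S$, hence $h_\delta\in S$, hence $h_\delta\in kh$. So every root of $\CL$ vanishes on $h_\delta$. This forces $p=2$. The roots of $\CL$ then have equal length, so $\{\pm\delta\}$ is a component. As $\delta(y)=0$, this contradicts \eqref{eq:delta}.

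2. Let $\delta$ be a root of $\CL$. The roots of degree $1$ span, and are permuted by $s_\delta$, so one of them satisfies $\la\beta,\delta^\vee\ra=1$. Take $\gamma=s_\delta(\alpha-\beta)=\alpha+\delta-\beta$ in \eqref{eq:key}. The left side is zero and the double bracket is $\pm e_\delta$. So $\beta(y)=\gamma(y)$, and therefore $\delta(y)=\alpha(y)$. If $\CL$ has roots $\delta_1,\delta_2,\delta_1+\delta_2$, this gives $\alpha(y)=0$. Otherwise the type is ${}^2D_4$ or ${}^3D_4$. Then \eqref{eq:delta} holds with $d\ge2$ for some $\delta$, and gives $\delta(y)=0$.
\end{proof}

\subsection{Condition \ns}

\begin{Prop}\label{prop:ns}
Condition \ns\ holds if $p\ge5$ or if $(\G,\F)$ is not exceptional.
\end{Prop}
\begin{proof}
The restriction $\theta$ of a cocycle $Y\colon\Delta\to\g/N$ to $\Delta_1$ is a $\Delta$-equivariant homomorphism. First let $N=\n$. By Lemma~\ref{lem:lie}(2), $\theta(x(pt))\in\F e$. This is additive in $t$ and equivariant under $\alpha^\vee(W^\times)$, so it equals $cte$ for a constant $c\in\F$. By Lemma~\ref{lem:lie}(3) we must show that $c=0$.

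Since $x(pt)=x(t)^p$, we have $cte=(x(t)-1)^{p-1}Y(x(t))$. For $p\ge5$ this is zero, because $(x(t)-1)^3=0$. Put $f(t)=Y(x(t))_{-\alpha}$ and $a(t)=\alpha(Y(x(t)))$. The function $f$ is additive. For units $t$, formula \eqref{eq:act} gives
\[c=tf(t)\quad(p=3),\qquad\qquad c=a(t)+tf(t)\quad(p=2).\]
For $p=2$, the coefficient of $e$ in \eqref{eq:comm} gives $sa(t)+s^2f(t)=ta(s)+t^2f(s)$. Hence $c=sf(t)+tf(s)$ for units $s\not\equiv t$.

Let $q\ge8$. If $p=3$, the additivity of $c/t$ forces $c=0$. If $p=2$, choose $s,t,t'$ linearly independent modulo $2$, and compare the last formula for $t$, $t'$ and $t+t'$. Again $c=0$.

Now let $q\le4$, so that the rank is at least $2$. We claim that $f=0$. The function $f$ is induced by the homomorphism $u\mapsto Y(u)_{-\alpha}$ on $\CU(W)$. The elements $x(t)$ are commutators in $\CU(W)$ if $p$ is not special, or if $\alpha$ is a sum of two long roots. In the symplectic types with $p=2$ use
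\[[x_{2\eps_2}(t),x_{\eps_1-\eps_2}(s)]=x_{\eps_1+\eps_2}(\pm st)\,x(\pm s^2t).\]
In rank at least $3$ the first factor is itself a commutator. For $B_2(4)$, varying the unit $s$ with $st$ fixed shows that $f((s-1)t')=0$ for all $t'$. The claim follows, and it gives $c=0$ for $q=3,4$.

For $q=2$ we have $c=a(1)$. If $\Phi$ is simply laced, Lemma~\ref{lem:heis}(2) gives $c=0$. In type $C_n$, $n\ge3$, the linear form $\alpha$ vanishes on $\gb$ and is therefore $\Gamma$-invariant. So $\alpha\circ Y$ is a homomorphism, and it kills the product of commutators $x(1)$.

There remain $B_n$, $n\ge4$, and $F_4$. Here $\Gs$ contains ${\rm Spin}_9$, and hence a group $\CD={\rm Spin}_8^-$ of type ${}^2D_4$ that contains $x$. It is obtained by replacing the last hyperbolic plane by the norm form of $W(\F_4)$. For a suitable maximal torus $\CT'$ of $\Ga$, the group $\CD$ is generated by long root groups, and the remaining root spaces span a $\CD$-stable complement to $\Lie(\CT'\CD)$. The resulting projection $\g\to\Lie\CD^{\rm ad}_\F$ kills $\n$ and preserves $e$. It gives a cocycle on $\CD(W)$ with the same constant $c$, so $c=0$.

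Finally let $N$ be arbitrary. By Lemma~\ref{lem:lie}(4) and the case just treated, $\theta$ takes values in a trivial module, or $N=0$ and $\theta$ takes values in $\n$. In both cases $\theta=0$, by Lemma~\ref{lem:lie}(2) and (3).
\end{proof}

\subsection{Condition \van}

\begin{Prop}\label{prop:van}
Under the hypotheses of Lemma~\ref{lem:heis}, $H^1(\Gamma,\g)=0$.
\end{Prop}
\begin{proof}
Let $Y\colon\Gamma\to\g$ be a cocycle, and put $X=x(\F)$.

\emph{Step 1: $Y$ is a coboundary on $X$.} If $p=2$, then $(x(1)-1)Y(x(1))=Y(x(1)^2)=0$ gives $\alpha(y)=0$. So $y\in\F h$ for every $p$. Subtracting the coboundary of a multiple of $e_{-\alpha}$, we may assume $y=0$. Then $Y(Q)$ lies in degrees $\ge0$. In degree $2$, equation \eqref{eq:comm} now shows that $[\bar u,Y(x(t))]$ is $\F$-linear in $t$. By non-degeneracy, so is the degree $1$ component of $Y(x(t))$. Subtracting a coboundary from $\g(-1)$, we get $Y(x(t))=d(t)e$ with $d$ additive.

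For $\tau=\alpha^\vee(\lambda)$, the relation $\tau x(t)=x(\lambda^2t)\tau$ gives
\[(\lambda^2d(t)-d(\lambda^2t))\,e=(x(\lambda^2t)-1)Y(\tau).\]
In degree $0$ this says $Y(\tau)_{-\alpha}=0$. In degree $2$ it then says that $d(\lambda^2t)/(\lambda^2t)-d(t)/t$ is independent of $t\in\F^\times$. Summing over $t$ shows that this constant is zero. So $d$ is $\F$-linear, and $Y|_X$ is the coboundary of an element of $\ft$.

\emph{Step 2: a derivation of $\gb$.} Let $\Omega=\Gamma\cdot\F^\times e$; this set spans $\gb$. For $\omega=g(te)$ put $x_\omega=gx(t)g^{-1}$ and $X_\omega=gXg^{-1}$. These are well defined, since the stabilizer of $\F e$ is $(\CL\mathcal Q)(\F)$. By Step 1 there is $v_\omega\in\g$ with $Y(g)=v_\omega-gv_\omega$ for $g\in X_\omega$. By \eqref{eq:fix}, the vector $D\omega=[v_\omega,\omega]\in\gb$ does not depend on the choice of $v_\omega$. We claim that
\begin{equation}\label{eq:gram}
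\kappa(D\omega,\eta)+\kappa(\omega,D\eta)=\kappa([v_\omega-v_\eta,\omega],\eta)=0\qquad(\omega,\eta\in\Omega).
\end{equation}
The first equality is the invariance of $\kappa$. For the second, the Bruhat decomposition lets us assume that $\omega$ and $\eta$ are root vectors for $\alpha$ and a long root $\gamma$. The expression then depends only on the component of $v_\omega-v_\eta$ of weight $-\alpha-\gamma$. So there are two cases to treat.

If $\gamma=-\alpha$, then $X$ is a Sylow $p$-subgroup of $\la X_\omega,X_\eta\ra\cong\SL_2(\F)$. Hence $Y$ is a coboundary on this group, and we may take $v_\omega=v_\eta$.

If $\mu=\alpha+\gamma$ is a root, then $\mu=s_\alpha\gamma$ has a root vector $\zeta\in\Omega$, and $x_\zeta$ commutes with $x_\omega$ and $x_\eta$. By \eqref{eq:comm},
\[(x_\omega-1)(x_\zeta-1)(v_\omega-v_\zeta)=0.\]
By \eqref{eq:act} and $\alpha(h_\mu)=1$, the coefficient of $e$ on the left is a non-zero multiple of $(v_\omega-v_\zeta)_{-\mu}$. The same argument applies to $\eta$. So $(v_\omega-v_\eta)_{-\mu}=0$, and \eqref{eq:gram} is proved.

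If $\sum c_i\omega_i=0$, then by \eqref{eq:gram} the vector $\sum c_iD\omega_i$ is orthogonal to $\Omega$, and so it is zero. Thus $D$ extends to a skew linear endomorphism of $\gb$. One may take $v_{g\omega}=Y(g)+gv_\omega$, and therefore
\begin{equation}\label{eq:D}
D-gDg^{-1}=\ad Y(g)\qquad(g\in\Gamma).
\end{equation}
Fix $\omega$. By \eqref{eq:D}, the skew map $D'=D-\ad v_\omega$ commutes with $x_\omega$, and it kills $\omega$. Since $x_\omega\eta=\eta+[\omega,\eta]-\kappa(\omega,\eta)\omega$, we obtain $D'[\omega,\eta]=[\omega,D'\eta]$. Hence $D$ satisfies the Leibniz rule on $\Omega\times\Omega$, and is a derivation.

\emph{Step 3: $D\in\ad\g_k$.} By \eqref{eq:D} and the injectivity of $\ad$ on $\g_k$, this will show that $Y$ is a coboundary. The class of $D$ in the rational $\G_k$-module $O={\rm Der}(\gb_k)/\ad\g_k$ is $\Gamma$-invariant. So it suffices to prove $O^\Gamma=0$.

A derivation $D_\mu$ of weight $\mu$ satisfies $\la\mu,\beta^\vee\ra D_\mu=-\ad(D_\mu h_\beta)$. So every weight of $O$ has the form $p\lambda$ with $\lambda$ in the weight lattice. It is also a difference of two weights of $\gb$. A derivation $D_0$ of weight $0$ can be changed by $\ad\ft_k$ so that it kills $e_\beta$ for all simple $\beta$. We always make this change.

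Suppose we are not in type $G_2$ with $p=2$. Then all structure constants are non-zero in $k$, so the $e_{\pm\beta}$ with $\beta$ simple generate $\gb_k$. If $D_0e_{-\beta}=ce_{-\beta}$, then $D_0h_\beta=ch_\beta$. Choose a simple $\gamma$ with $\gamma(h_\beta)\ne0$. Applying $D_0$ to $[h_\beta,e_\gamma]$ gives $c=0$. So $D_0=0$, and $0$ is not a weight of $O$.

Thus the composition factors of $O$ are modules $L(p\lambda)$ with $\lambda\ne0$. Here $\lambda$ is $p$-restricted. Indeed, for odd $p$ one has $\la p\lambda,\beta^\vee\ra\le6<p^2$. For $p=2$ the system is simply laced, and $\la 2\lambda,\beta^\vee\ra\ge4$ would force $\lambda=\beta$, which is not dominant for simple $\beta$. So no composition factor has $\Gamma$-invariants.

In type $G_2$ with $p=2$ we have $q\ge4$. The non-zero weights of $O$ are twice a root, and so are non-trivial on $\CT(\F)$. An invariant class is therefore represented by some $D_0$. For simple $\beta$, the difference $x_\beta(1)D_0x_\beta(1)^{-1}-D_0$ lies in $\ad\g_k$ and has weights $i\beta$ with $i\ge1$. It therefore equals its weight $\beta$ component $[\ad e_\beta,D_0]$, which is zero. Separating weights, we see that $D_0$ commutes with the divided powers of the simple root vectors, and hence with the Borel subgroup. So $D_0$ is a scalar on the simple module $\gb_k$, and is zero.
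\end{proof}

The non-special, non-exceptional types not covered here are $A_2(4)$ and $A_1(q)$ with $q\ge7$ odd. For $R=\F$, \cite[Thm.~1]{Dor} says that $H^1(\SL_n(\F),\mathfrak{gl}_n)=0$ unless $(n,q)$ is $(2,2)$, $(2,3)$, $(2,5)$ or $(3,2)$. In our cases $\g$ is a direct summand of $\mathfrak{gl}_n$, so $H^1(\Gamma,\g)=0$. For $N\ne0$ the module $\g/N$ is trivial and $\Gamma$ is perfect. This proves \van\ for all non-exceptional pairs with $p$ non-special.

\begin{Prop}\label{prop:vansp}
If $p$ is special and $\Gamma$ is perfect, then \van\ holds.
\end{Prop}
\begin{proof}
We first show that $H^1(\Gamma,M)=0$ for $M=\g/\n$. In the symplectic types, $M$ is an extension of $\F$ by the Frobenius twist of the natural module $V$. It is known that $\dim H^1({\rm Sp}_{2n}(\F_q),V)=1$ for $q$ even and $(n,q)\ne(1,2)$; see \cite{Pol,JP}. Since $M^\Gamma=0$ and $\Gamma$ is perfect, the long exact sequence gives the claim.

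In types $B_n$ ($n\ge3$), $F_4$ and $G_2$, let $\CD$ be generated by the long root groups. It has type $D_n$, $D_4$ or $A_2$, and $M$ embeds $\CD$-equivariantly in $\Lie\CD_\F^{\rm ad}$. Let $Y\colon\Gamma\to M$ be a cocycle, and apply Proposition~\ref{prop:van} to $\CD$. After subtracting a coboundary from $M$, we have
\[Y(x_\beta(t))=t\,y(\beta)e_\beta\qquad(\beta\text{ long}),\]
where $y$ is a homomorphism from the lattice of long roots to $\F$.

Let $\gamma$ be short. If $\beta$ is long with $\la\gamma,\beta^\vee\ra\ge0$, then $x_\gamma(t)$ commutes with $x_\beta(1)$ and fixes $e_\beta$. So $x_\beta(1)$ fixes $w=Y(x_\gamma(t))$. By Lemma~\ref{lem:roots}(2), $w\in M_0$. Then all these $\beta$, and hence all long roots, vanish on $w$. So $w=0$.

Now take $\beta$ long with $\la\beta,\gamma^\vee\ra=-p$. Apply $Y$ to the commutator formula for $x_\gamma(1)x_\beta(1)x_\gamma(-1)$, and compare the coefficients of $e_{\beta+p\gamma}$. This gives $y(\beta+p\gamma)=y(\beta)$. The short roots generate $\Z\Phi$, so $y$ kills $p\Z\Phi$ and extends to an element of $\ft$. Its coboundary agrees with $Y$ on all root groups. This proves the claim.

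Next let the rank be at least $2$, and let $\G^*$ be the adjoint group with the dual root system. The special isogeny $\G^*_\F\to\Ga_\F$ is bijective on $\F$-points, and its differential identifies $\g^*/\n^*$ with $\n$; see \cite[\S1]{Pink}. So the claim for $\G^*$ gives $H^1(\Gamma,\n)=0$. By Lemma~\ref{lem:lie}(4), every $\g/N$ is filtered by $\n$, $\g/\n$ and trivial modules.
\end{proof}

\subsection{The exceptional types}

\begin{Prop}\label{prop:split}
For each exceptional type other than $A_1(5)$, the map $\Ga(W/p^2)\to\Ga(\F)$ has a section.
\end{Prop}
\begin{proof}
For $A_1(3)$, the rotation group of the cube in $\SO_3(\Z_3)$ maps isomorphically onto $\SO_3(\F_3)$.

Equip the root lattices $E_7$ and $E_8$ with the form $(v,v)/2$. Their special orthogonal groups over $\Z_2$ are split semisimple of types $B_3$ and $D_4$; compare \cite{Gr}. By \cite[VI, \S4, Ex.~1 and 3]{Bou}, reduction modulo $2$ induces isomorphisms from the rotation subgroups of the Weyl groups,
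\[W(E_7)^+\cong\SO_7(\F_2)={\rm Sp}_6(\F_2),\qquad W(E_8)^+/\{\pm1\}\cong\Omega_8^+(2).\]
These give sections for the adjoint groups of types $B_3(2)$ and $D_4(2)$.

Suppose $\Ga$ has a section. Let $\CH\subset\Ga$ be a reductive subgroup whose Lie algebra has an $\CH(\F)$-stable complement in $\g$. Then $H^2(\CH(\F),\Lie\CH_\F)\to H^2(\CH(\F),\g)$ is injective, so $\CH$ has a section. So does $\CH^{\rm ad}$, because $\CH(\F)\to\CH^{\rm ad}(\F)$ is an isomorphism on Sylow $p$-subgroups.

For the following subgroups of maximal rank in $\SO_7$, the remaining root spaces give the complement. The Levi subgroups yield $A_1(2)$, $A_2(2)$ and $B_2(2)$. The groups $\SO_6^\pm$ yield $A_3(2)$ and ${}^2A_3(2)$, and ${\rm U}_3\subset\SO_6^-$ yields ${}^2A_2(2)$. The group $\SO_4^-\times\SO_2$ yields $A_1(4)$, since its adjoint group is the Weil restriction of $\PGL_2$ from $W(\F_4)$. Finally, $G_2$ is the fixed group of triality on the adjoint group of type $D_4$, and triality gives a complement because its order is odd.
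\end{proof}

This completes the proof of Theorem~\ref{thm:coh}.

\section{Preparations}\label{sec:prep}

Let $\iota_R\colon\Delta\to\Ga(R)$ be the natural map. If $R$ is finite and $I\cong\F$ is a minimal ideal, we identify the kernel of $\Ga(R)\to\Ga(R/I)$ with $\g$. This kernel is central in $K(R)$.

\begin{Lem}\label{lem:conj}
Suppose that $(\G,\F)$ is not exceptional.
\begin{enumerate}
\item A closed subgroup $H\subset\Ga(R)$ whose reduction contains $\iota_\F(\Delta)$ contains a $K(R)$-conjugate of $\iota_R(\Delta)$.
\item Every homomorphism $\Delta\to\Ga(R)$ lifting $\iota_\F$ is $K(R)$-conjugate to $\iota_R$.
\end{enumerate}
\end{Lem}
\begin{proof}
By compactness of $K(R)$ we may assume that $R$ is finite, and induct on its length. In part 1 we may then assume $\iota_R(\Delta)\subset\g H$. The group $N=H\cap\g$ is a submodule. For $\delta\in\Delta$ choose $Y(\delta)\in\g$ with $Y(\delta)\iota_R(\delta)\in H$. Modulo $N$ this is a cocycle. By Theorem~\ref{thm:coh} it has the form $v-\delta v$, and then $v\iota_R(\Delta)v^{-1}\subset H$. Part 2 follows in the same way from $H^1(\Delta,\g)=0$.
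\end{proof}

\begin{Lem}\label{lem:cent}
Suppose that the type is not $A_1(2)$. If $z\in K(R)$ commutes with $\iota_R(C)$, then $z\in x(\m)$. If it commutes with $\iota_R(\Delta)$, then $z=1$.
\end{Lem}
\begin{proof}
We may assume that $R$ is finite. By induction, after multiplying by an element of $x(\m)$ in the first case, we have $z\in\g$. Now use $\g^C=\F e$ and $\g^\Gamma=0$.
\end{proof}

\begin{Rem}\label{rem:five}
By Proposition~\ref{prop:ns} and \eqref{eq:five}, $H^1(\PGL_2(\Z_5),\g)=0$, and here $\g$ is simple. So Lemma~\ref{lem:conj} holds for $(\PGL_2,\F_5)$ with $\PGL_2(\Z_5)$ in place of $\Delta$. The proofs of Theorem~\ref{thm:structure} below then apply unchanged to this pair, provided that $H$ surjects onto $\PGL_2(\F_5)$.
\end{Rem}

\section{Homomorphisms and universal deformation rings}\label{sec:def}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(1)]
Let $\rho$ be the given homomorphism, and let $\tilde\rho\colon\Gs(R)\to\Ga(R')$ be the induced one. By Lemmas~\ref{lem:conj} and~\ref{lem:cent}, a unique conjugation by $K(R')$ makes $\tilde\rho$ equal to $\iota_{R'}$ on $\Delta$. For $t\in\m_R$ the element $\tilde\rho(x(t))$ then commutes with $\iota_{R'}(C)$, so it lies in $x(\m_{R'})$. Since $R=W+\m_R$, we obtain a continuous additive map $\varphi\colon R\to R'$, compatible with the maps from $W$ and to $\F$, such that
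\[\tilde\rho(x_{\pm\alpha}(t))=x_{\pm\alpha}(\varphi(t)).\]
The formula for $-\alpha$ follows by conjugating with a Weyl element in $\Delta$.

We show that $\varphi$ is multiplicative. Suppose there is a homomorphism $\sigma\colon\SL_2(R)\to\SL_2(R')$ that applies $\varphi$ to the parameters of the elementary matrices. Then we can argue as in \cite{Dor}. For a unit $u$, apply $\sigma$ to the two expressions
\[w(u)=x(u)x_{-\alpha}(-u^{-1})x(u)=x_{-\alpha}(-u^{-1})x(u)x_{-\alpha}(-u^{-1}).\]
The upper right entries give $\varphi(u)\varphi(u^{-1})=1$. So $\sigma(w(u))=w(\varphi(u))$, and $\sigma$ sends ${\rm diag}(u,u^{-1})=w(u)w(-1)$ to ${\rm diag}(\varphi(u),\varphi(u)^{-1})$. Hence $\varphi$ is multiplicative on units, and by additivity on all of $R$.

Except in type $A_1$ with $p=2$, the root homomorphism $\SL_2\to\Ga$ has \'etale kernel. An element of $\SL_2(R')$ is then determined by its image and its reduction, and so $\tilde\rho$ lifts to such a $\sigma$.

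In type $A_1$ with $p=2$ we have $q\ge8$. Let $\lambda\ne0,1$ be a Teichm\"uller representative. If $\G=\SL_2$, then $\rho(x_{\pm\alpha}(t))=x_{\pm\alpha}(\varphi(t))z_\pm(t)$ with $z_\pm$ central and additive in $t$. Conjugation by $\alpha^\vee(\lambda)$ gives $z_\pm((\lambda^2-1)t)=1$. So $z_\pm=1$, and we take $\sigma=\rho$. If $\G=\PGL_2$ and $u\in1+\m_R$, then $\rho({\rm diag}(u,1))$ lies in $K(R')$ and commutes with $\alpha^\vee(\lambda)$. It therefore equals some ${\rm diag}(u',1)$. Hence $\varphi(ut)=u'\varphi(t)$, and $\varphi$ is again multiplicative.

So $\varphi$ is a morphism in $\CC$. By Lemma~\ref{lem:lie}(3), $\tilde\rho$ is the map induced by $\varphi$. The image of $\Gs(R)$ is normal in $\G(R)$. So for $g\in\G(R)$, the image of $\chi(g)=\G(\varphi)(g)^{-1}\rho(g)$ in $K(R')$ commutes with $\iota_{R'}(\Delta)$. By Lemma~\ref{lem:cent}, $\chi(g)$ is central, and so $\chi$ is a homomorphism. The construction also shows uniqueness.
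\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
Since $\g^\Gamma=0$ and $Z(\G)$ is \'etale, the deformation functors are representable in $\CC$; see \cite[\S2]{BA}.

We first check that $H^1(\Gamma,\g)=0$, and hence $H^1(\G(\F),\g)=0$, in every type other than $A_1(5)$ and $A_1(2)$. Section~\ref{sec:cond} covers all types but five. In types $A_1(3)$, $A_2(2)$ and ${}^2A_2(2)$, the module $\g$ is the Steinberg module and is projective. For $G_2(2)$ the vanishing is part of V\"olklein's theorem \cite{Vol}; see \cite[\S3.5]{BA}. For $B_2(2)$ we have $\Gamma\cong S_6$. Up to an automorphism, each of $\n$ and $\g/\n$ is the unique non-split extension of $\F_2$ by the natural module, namely $\F_2^6$ modulo the constants. Its $H^1$ vanishes by Shapiro's lemma, because restriction $H^i(S_6,\F_2)\to H^i(S_5,\F_2)$ is bijective for $i=1,2$.

Let $R=W[[t_1,\dots,t_d]]$, with maximal ideal $\m$. Let $S$ be the universal deformation ring, and put $J=\ker(S\to R_0)$. The closed ideal $J$ is generated by the coordinates of the universal images of the elements of $K(R)$. Let $M$ be a finite quotient of the $R_0$-module $J/J^2$. The universal deformation induces an equivariant homomorphism
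\[\theta\colon K(R)\to\Lie\G\otimes_WM,\]
where $\G(\F)$ acts on the target through $\G(R_0)$. The coordinates of the values of $\theta$ generate $M$.

The target has no non-zero $\Gamma$-invariants. The congruence filtration of $K(R)$ has graded pieces $\g\otimes\m^i/\m^{i+1}$. For $i\ge2$, commutators generate the subgroup $[\g,\g]\otimes\m^i/\m^{i+1}$. The quotient by it is a trivial module, as $[\g,\g]\supset\gb$. By descending induction, $\theta$ factors through $\g\otimes\m/\m^2$. In particular $pM=0$. By Lemma~\ref{lem:lie}(5), the reduction of $\theta$ modulo $\m_{R_0}M$ is ${\rm id}\otimes\lambda$ for a linear surjection $\lambda\colon\m/\m^2\to M/\m_{R_0}M$.

We claim that $\m_{R_0}M=0$. If $H^1(\G(\F),\g)=0$, then $\m_{R_0}=pR_0$ and this is clear. In type $A_1(5)$, Nakayama's lemma lets us assume $\m_{R_0}^2M=0$. Let $Y_i$ be a basis of $H^1(\G(\F),\g)$, and let $\varpi_i$ be the dual basis of $\m_{R_0}/(p,\m_{R_0}^2)$. Equivariance of $\theta$ says that $\sum_i\ad Y_i\otimes\varpi_i\lambda(v)$ is a coboundary in $\End(\g)\otimes\m_{R_0}M$, for every $v\in\m/\m^2$. The Killing form is non-degenerate, so $\ad\g$ is a direct summand of $\End(\g)$. Hence all $\varpi_i\lambda(v)$ vanish, which proves the claim.

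Thus $J$ is finitely generated, and $J/J^2$ is an $\F$-vector space of dimension at most $\dim\m/\m^2$. The identity deformation gives a map $S\to R$ that sends $J$ onto $\m$. So $J/J^2\cong\m/\m^2$. In
\[{\rm Sym}^i(J/J^2)\longrightarrow J^i/J^{i+1}\longrightarrow\m^i/\m^{i+1}\]
the first map is onto, and the composite is bijective because $R$ is regular. Hence $J\to\m$ is bijective, and $S=R\times_\F R_0$.

For a quotient $R/I$, the deformations of $\G(R/I)$ are those of $\G(R)$ that kill $\ker(\G(R)\to\G(R/I))$. This condition divides $S$ by $I\times0$. That proves the theorem for finite rings, and the general case follows by passing to the limit.
\end{proof}

\section{Closed subgroups of $\Ga(R)$}\label{sec:sub}

We prove Theorem~\ref{thm:structure}(2). By Lemma~\ref{lem:conj} we may assume that $H\supset\iota_R(\Delta)$.

\subsection{Non-special primes}

The argument follows \cite[\S\S4, 6]{BA}, which builds on Boston \cite{Bos}. Let $A$ be the closed $W$-subalgebra generated by the coordinates of the elements of $H$. We must show that $E(A)\subset H$, and for this we may assume that $A$ is finite.

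Put $V=\m_A/\m_A^2$, and let $P\subset\g\otimes V$ be the image of $H\cap K(A)$. The module $\gb$ is simple with endomorphism ring $\F$. So $P\cap(\gb\otimes V)=\gb\otimes V'$ for a subspace $V'\subset V$. This subspace contains the class of $p$, because $x(pW)\subset H$. Since $[\Gamma,P]\subset\gb\otimes V'$, the image of $P$ in $\g\otimes V/V'$ is invariant, and hence zero.

Consider the quotient ring $B=\F\oplus V/V'$ of $A$. The image of $H$ in $\Ga(B)$ meets $K(B)$ trivially and contains $E(\F)$, so it normalizes $E(\F)$. Write one of its elements as $vg$ with $v\in K(B)$ and $g\in\Ga(\F)$. Then $v$ normalizes $E(\F)$, hence centralizes it, and so $v=1$. By the definition of $A$ we get $B=\F$, that is, $V'=V$.

Let $\tilde H$ be the preimage of $H$ in $\Gs(A)$. For $g\in H\cap K(A)$ and $\delta\in\Delta$, it contains ${\rm Int}(g)(\delta)\,\delta^{-1}$, which has trivial reduction. The classes of these elements generate a submodule of $\gs\otimes V$ that maps onto $[\Gamma,P]=\gb\otimes V$. By Lemma~\ref{lem:lie}(3) this submodule is all of $\gs\otimes V$. The Lie algebra $\gs$ is perfect, since $[\gs,\gs]$ contains $\F e$. So commutators in $\tilde H$ fill every $\gs\otimes\m_A^i/\m_A^{i+1}$. Hence $\tilde H=\Gs(A)$, and $E(A)\subset H$.

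For uniqueness, suppose $gE(A)g^{-1}\subset\Ga(A')$ with $g\in K(R)$. Lemma~\ref{lem:conj}(2) over $A'$ and Lemma~\ref{lem:cent} show that $g\in K(A')$. So $x(A)\subset\Ga(A')$, and $A\subset A'$. Uniqueness follows by symmetry.

\subsection{Special primes}

Now $\G$ is split and $\Ga(\F)=\Gamma$. For any ordering of $\Phi\cup\{0\}$, each element of $K(R)$ is uniquely a product, in that order, of elements $x_\beta(t_\beta)$ with $t_\beta\in\m$ and one element of $\CT(R)\cap K(R)$. Call a subgroup of $K(R)$ \emph{decomposable} if, for every ordering, it contains all factors of each of its elements.

\begin{Prop}\label{prop:dec}
The group $H\cap K(R)$ is decomposable.
\end{Prop}
\begin{proof}
We may assume that $R$ is finite, and induct on its length. With $\g$ as in Section~\ref{sec:prep}, the group $J=\g\cdot(H\cap K(R))$ is decomposable by induction. Put $N=H\cap\g$ and $M=\g/N$. By Lemma~\ref{lem:lie}(4), $M$ is the direct sum of its weight spaces $M_\mu$. Define $c\colon J\to M$ by $c(vg)=v+N$ for $v\in\g$ and $g\in H\cap K(R)$. This is a $\Delta$-equivariant homomorphism with kernel $H\cap K(R)$. It therefore suffices to prove that
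\[c(x_\beta(t))\in M_\beta\quad\text{and}\quad c(\tau)\in M_0\]
for all root elements $x_\beta(t)$ and torus elements $\tau$ in $J$. Note that the set of $t$ with $x_\beta(t)\in J$ depends only on the length of $\beta$.

\emph{Step 1: $w=c(x_\beta(t))$ lies in $M_\beta+M_0$.} This is clear if $N\supset\gb$, so assume otherwise. For long $\beta$ we may take $\beta=\alpha$. Then $w\in M^C$, and Lemma~\ref{lem:lie}(2) applies.

For short $\beta$, Lemma~\ref{lem:roots}(2) leaves only the coefficients $w_\mu$ with $\mu=\pm2\eps_i$ in the symplectic types. We may assume $\beta=\eps_1+\eps_2$ and $i\ne1$. In rank $2$ we have $q\ge4$. The Teichm\"uller element with $\eps_1=\lambda$, $\eps_2=\lambda^{-1}$, $\lambda\ne1$, centralizes $x_\beta(t)$ and is non-trivial on $M_\mu$. So $w_\mu=0$. In higher rank choose $\gamma=\eps_1\pm\eps_3$ with $\la\mu,\gamma^\vee\ra\le0$. Then $x_\beta(t)=[x_\gamma(1),x_{\beta-\gamma}(\pm t)]$, so $w\in(x_\gamma(1)-1)M$. No $\mu-j\gamma$ with $j\ge1$ is a weight, so again $w_\mu=0$.

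\emph{Step 2: the component $z_\beta(t)\in M_0$ of $c(x_\beta(t))$ vanishes.} In type $A_1$, equivariance gives $z_\beta((\lambda^2-1)t)=0$ for Teichm\"uller representatives $\lambda$. For $\lambda\ne0,1$, multiplication by $\lambda^2-1$ permutes the finite group of allowed $t$. So $z_\beta=0$.

In higher rank, let $\gamma\ne\pm\beta'$ be roots. By Step 1, the vector $(x_\gamma(1)-1)c(x_{\beta'}(t))$ has no component in $M_0$. The factors in the commutator formula for $[x_\gamma(1),x_{\beta'}(t)]$ lie in $J$, so
\begin{equation}\label{eq:z}
\textstyle\sum_{i,j\ge1}z_{i\gamma+j\beta'}(N_{ij}t^j)=0,
\end{equation}
with the constants $N_{ij}$ of that formula. We argue by descending induction on the largest $r$ with $t\in\m^r$; so the terms with $j\ge2$ vanish. Unless $\beta$ is a long root of symplectic type, there is a long $\gamma$ with $\la\beta,\gamma^\vee\ra=1$. For $\beta'=\beta-\gamma$, equation \eqref{eq:z} reads $z_\beta(\pm t)=0$. For a long root of symplectic type write $\beta=\beta'+2\gamma$ with $\gamma$ short. Then \eqref{eq:z} reads $z_{\beta'+\gamma}(\pm t)+z_\beta(\pm t)=0$, and the first term was just treated.

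\emph{Step 3: $c(\tau)\in M_0$.} For every root $\gamma$ we have $(x_\gamma(1)-1)c(\tau)=c(x_\gamma(1-\gamma(\tau)))\in M_\gamma$. Now apply Lemma~\ref{lem:roots}(1). In type $A_1$, use instead that $\alpha^\vee(\F^\times)$ fixes $c(\tau)$.
\end{proof}

Put $\Lambda_\beta=\{t\in R\mid x_\beta(t)\in H\}$. This closed additive group contains the image of $W$ and depends only on the length of $\beta$. We have $H=\iota_R(\Delta)(H\cap K(R))$, and the torus elements of $H\cap K(R)$ preserve each $\Lambda_\beta$. So Proposition~\ref{prop:dec} gives $E_\Lambda\subset H\subset E_\Lambda T_\Lambda$.

We check that $\Lambda$ is admissible. Write an element of $H\cap\CU(R)$ as a product of root elements in order of increasing height. Dividing by a product of the same shape over $W$ moves it into $K(R)$. The parameters of lowest height are additive under this division, so they lie in the $\Lambda_\beta$. Removing these factors and repeating, we see that all factors lie in $H$. Apply this to the commutator formula for a long and a short root at an obtuse angle, and for two roots of equal length at angle $2\pi/3$. This gives the conditions of Definition~\ref{def:adm} in rank at least $2$. (For two short roots of $G_2$ the constant is $\pm2$, a unit in $\Z_3$.)

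In type $A_1$ we use the identity
\begin{equation}\label{eq:sl2}
x_\beta(a)x_{-\beta}(b)x_\beta(-a)=x_{-\beta}(b/u)\,\beta^\vee(u)\,x_\beta(-a^2b/u),\qquad u=1+ab,\quad b\in\m .
\end{equation}
The group $\Lambda_l$ is a $W$-module, since it is stable under the squares of units of $W$. Taking $a=1$ shows that $\alpha^\vee(1+b)\in H$ for $b\in\Lambda_l\cap\m$. Hence $(2\lambda b+\lambda^2b^2)\Lambda_l\subset\Lambda_l$ for all $\lambda\in W$. Comparing $\lambda=1$ with some $\lambda\not\equiv0,1$ shows that $b^2$ and $2b$ preserve $\Lambda_l$. So all squares of elements of $\Lambda_l$ preserve $\Lambda_l$, as required.

\begin{Prop}
For every admissible $\Lambda$ and every root $\beta$, one has $E_\Lambda T_\Lambda\cap x_\beta(R)=x_\beta(\Lambda_\beta)$.
\end{Prop}
\begin{proof}
We may assume that $R$ is finite. Admissibility gives $\Lambda_l\subset\Lambda_s$ and, by polarization, $p\Lambda_s\Lambda_s\subset\Lambda_l$. So the commutator formula respects the $\Lambda_\beta$.

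The same is true of \eqref{eq:sl2} for $a,b\in\Lambda_\beta$. Indeed, $u^{\la\gamma,\beta^\vee\ra}$ preserves $\Lambda_\gamma$ for every $\gamma$. For the exponents $\pm1$, and in type $G_2$, this is immediate from Definition~\ref{def:adm}. For $p=2$ and the exponents $\pm2$, it holds because
\[u^2=1+(a+b)^2-a^2-b^2+a^2b^2\]
and squares of elements of $\Lambda_\beta$ preserve every $\Lambda_\gamma$. Thus $\beta^\vee(u)\in T_\Lambda$. Also $b/u=(b+ab^2)/u^2$ and $a^2b/u$ lie in $\Lambda_\beta$.

Let $J_i$ be generated by the $x_\beta(\Lambda_\beta\cap\m^i)$ and the elements of $T_\Lambda$ that are trivial modulo $\m^i$. By descending induction on $i$, these formulas give $[J_1,J_i]\subset J_{i+1}$. Collecting terms along this central series, we see that $J_1$ is the set of ordered products of the $x_\beta(\Lambda_\beta\cap\m)$ and $T_\Lambda$. The same formulas show that $\iota_R(\Delta)$ normalizes $J_1$. By Lemma~\ref{lem:lie}(3), $J_1$ contains $\iota_R(\Delta_1)$. Hence $E_\Lambda T_\Lambda=\iota_R(\Delta)J_1$ meets $K(R)$ in $J_1$, and the assertion follows.
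\end{proof}

So every admissible pair occurs, and the proof of Theorem~\ref{thm:structure} is complete.

\end{document}
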